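\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title{Szenes formula on the chambers\\ of an arrangement of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract:}
We extend Szenes formula to lattice sums in which every chamber of an
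arrangement is counted with an arbitrary multiplicity. The result is a
combination of multiple polylogarithms, whose depth is exactly the
Varchenko--Gelfand degree of the multiplicity; Szenes formula is the
case of degree zero. We also bound the order of the roots of unity
which occur in the special values. In particular, we prove the
conjecture that conical sums of totally unimodular matrices are
combinations of multiple zeta values.

\section{Introduction}

Let $\alpha_1,\ldots,\alpha_w$ be non-zero integral linear forms
spanning the dual of $\R^r$, repetitions being allowed. The hyperplanes
$\alpha_j=0$ cut $\R^r$ into chambers. Given a function $\eps$ which
takes a constant rational value on each chamber, we study the series
$$
Z(t)=\sum_{n\in\Z^r,\ \alpha_j(n)\neq 0}
\frac{\eps(n)\,e^{2i\pi\langle t,n\rangle}}{\alpha_1(n)\cdots\alpha_w(n)}.
$$

The case $\eps=1$ comes from the work of E.~Witten \cite{W} and
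D.~Zagier \cite{Z}. A.~Szenes \cite{S} computed $Z(t)$ in this case by
iterated residues, and M.~Brion and M.~Vergne \cite{BV2} identified his
formula with the constant term of an Eisenstein series. The function
$Z$ is then piecewise polynomial, and $Z(0)\in\Q\pi^w$ if the series
converges absolutely. An extension to affine forms is given in
\cite{KMT1}. These results yield the sum over one chamber when all
chambers contribute equally, as for Witten's zeta function at an even
integer. They do not give its values at odd integers.

At the other extreme, the sum over one chamber is a conical sum, such as
$$
\zeta(A)=\sum_{n\in\Z_{>0}^r}\frac{1}{(An)_1\cdots(An)_w}
$$
where $A$ is a matrix of non-negative integers. T.~Terasoma \cite{T}
proved that such sums are combinations of values of multiple
polylogarithms at roots of unity. His theorem specifies neither the
depth of the polylogarithms nor the level, that is, the order of the
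roots of unity. Let $\ell_A$ be the least common multiple of the
non-zero minors of $A$. Refining a conjecture of C.~Dupont, E.~Panzer
conjectured that level $\ell_A$ suffices. In particular, a totally
unimodular matrix should give multiple zeta values. These are
Conjectures 2 and 3 in F.~Zerbini's thesis \cite{Ze2}; matrices with
consecutive ones and tree-like cones are treated in \cite{Ze1} and
\cite{CP}. Between the two extremes, Y.~Komori, K.~Matsumoto and
H.~Tsumura \cite{KMT2} considered root systems and the region where $d$
given simple coroots are positive. They reduced the sum over this region
to a $d$-fold series.

We treat all arrangements and all functions $\eps$. Following
A.~Varchenko and I.~Gelfand \cite{VG}, write $\eps$ as a polynomial in
the signs of the $\alpha_j$, and let $d$ be the smallest possible degree
of this polynomial. Then $0\leq d\leq r$. Our first result (Theorem
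\ref{main}) is an explicit residue formula for $Z(t)$, which for
$\eps=1$ is the formula of Szenes, Brion and Vergne. It shows that on
each alcove $Z(t)$ is a combination of multiple polylogarithms of depth
at most $d$, with polynomial coefficients. For {\it every} $\eps$, this
bound is attained by a suitable denominator (Theorem \ref{depth}).

Next we prove (Theorem \ref{values}) that $Z(0)$, whenever it converges
absolutely, is a combination of values of depth at most $d$ and level
$e^2$, powers of $\pi$ having depth zero. Here $e$ is the least common
multiple of the exponents of the groups $\Z^r/\Z\sigma$, where $\sigma$
runs over the bases extracted from the $\alpha_j$. In Section 7 we
deduce the following.

1) If $A$ is totally unimodular, then $\zeta(A)$ is a rational
combination of multiple zeta values. For any $A$, level $\ell_A^2$
suffices.

2) Any conical sum in $r$ variables with $w+r$ odd has depth at most
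$r-1$.

3) At odd integers, Witten's zeta function of ${\rm SU}(n)$ is a
combination of multiple zeta values of depth at most
$\lfloor n/2\rfloor$, although it is an $(n-1)$-fold series. For the
other classical groups, level $2$ suffices.

We do not prove Panzer's conjecture in general: our level involves only
the predicted primes, but possibly to twice the predicted power. Note
also that Theorem \ref{depth} concerns functions of $t$. It gives no
lower bound for the depth of an individual number.

The following case shows why the degree matters. On $\R^2$ we have
$$
\sgn\bigl(z_1z_2(z_1+z_2)\bigr)=\sgn z_1+\sgn z_2-\sgn(z_1+z_2),
$$
so the left-hand side has degree one. Multiply by $1/z_1z_2(z_1+z_2)$
and sum over the regular lattice points. The six chambers contribute
equally on the left, and the three terms contribute equally on the
right. In the first of these terms the summation over $n_2$ is free of
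signs, and is elementary. Thus
$$
\sum_{n_1,n_2>0}\frac{1}{n_1n_2(n_1+n_2)}
=\frac12\sum_{n_1\neq0}\frac{1}{|n_1|}\cdot\frac{2}{n_1^2}=2\zeta(3).
$$

In general, we follow $\eps$ along lines of the arrangement, record its
jumps, and decompose the denominator along the same lines (Proposition
\ref{dec}). This decomposition is close to a theorem of S.~Charlton,
D.~Radchenko and D.~Rudenko \cite{CRR}, according to which the tensor
square of the Steinberg module is spanned by the elements attached to
multiple polylogarithms. What we need in addition is to keep track of
the degree of $\eps$ and of the lattice. The non-regular lattice points
are removed by an argument from \cite{BV2}, and Theorem \ref{values}
uses Panzer's parity theorem \cite{P}.

\section{Residues and jumps}

Let $V$ be a real vector space of dimension $r$ with a lattice $N$, and
let $M\subset V^*$ be the dual lattice. Let $\Delta\subset M$ be a
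finite set of pairwise non-proportional non-zero forms which spans
$V^*$. We write $V_{reg}$ for the complement of the hyperplanes
$\ker\alpha$, $\alpha\in\Delta$, and $N_{reg}=N\cap V_{reg}$. A
{\bf flat} is an intersection of some of these hyperplanes, $V$
included. A flat carries the arrangement induced by the forms which do
not vanish identically on it. An {\bf alcove} is a connected component
of the complement in $V^*$ of the hyperplanes
$\langle t,v\rangle\in\Z$, where $v$ is a primitive vector of $N$
spanning a flat.

We use the notation of \cite{BV2}, with rational coefficients. Thus
$R_\Delta$ is the ring of rational functions whose denominator is a
product of elements of $\Delta$. The subspace $G_\Delta$ is spanned by
the inverses of those products whose factors span $V^*$. Every
$f\in R_\Delta$ can be written $Pg$, with $P$ a polynomial and $g$ a
homogeneous element of $G_\Delta$. For a basis $\sigma\subset\Delta$, put
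$\phi_\sigma=1/\prod_{\alpha\in\sigma}\alpha$, and let $S_\Delta$ be the
complex span of the $\phi_\sigma$.

Let $o\sigma=(\alpha_1,\ldots,\alpha_r)$ be an ordered basis and
$z_j=\alpha_j(z)$. The {\bf iterated residue} $\Res^{o\sigma}$ takes the
coefficient of $1/z_1\cdots z_r$ in the expansion in the domain
$|z_1|\gg\cdots\gg|z_r|$. It is defined on all meromorphic germs at $0$
whose denominator is a product of linear forms, and vanishes on
homogeneous functions of degree other than $-r$.

Given a total order on $\Delta$, let $OB$ be the set of ordered bases
such that each $\alpha_j$ is the smallest element of $\Delta$ in the
span of $\alpha_j,\ldots,\alpha_r$. This is the {\bf diagonal basis}
attached to the order. Let $\CO_\Delta$ be the space of meromorphic
germs whose denominator is a product of elements of $\Delta$. We need
three facts (\cite{S}, \cite{BV1}, and Section 2 of \cite{BV2}).

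(a) The $\phi_\sigma$, $o\sigma\in OB$, form a basis of $S_\Delta$, and
the $\Res^{o\sigma}$ form the dual basis.

(b) There is a projection $\Res_\Delta:\CO_\Delta\to S_\Delta$ such that
$\Res^{o\sigma}=\Res^{o\sigma}\circ\Res_\Delta$ on $\CO_\Delta$ for all
ordered bases.

(c) For $f\in G_\Delta$ and $y\in V_{reg}$, we have
$f(y)=\sum_{o\sigma\in OB}\Res^{o\sigma}(f(z)\phi_\sigma(y-z))$.

The last step of the proof of Szenes formula in \cite{BV2} can be
applied to one point at a time. It gives the following complement to (c).

\begin{lemma}\label{point}
If $f\in G_\Delta$ and $y\in V$ is not regular, then
$$
\sum_{o\sigma\in OB}\Res^{o\sigma}\bigl(f(z)\phi_\sigma(y-z)\bigr)=0.
$$
\end{lemma}
\begin{proof}
By (a) and (b), this sum is the trace of the endomorphism
$\phi\mapsto\Res_\Delta(f(z)\phi(y-z))$ of $S_\Delta$. Hence it does not
depend on the order, and we may assume that the smallest element
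$\alpha$ of $\Delta$ vanishes at $y$. Every $o\sigma\in OB$ then begins
with $\alpha$, so that $\phi_\sigma(y-z)$ is $1/z_1$ times a function of
$z_2,\ldots,z_r$. As $f\in G_\Delta$, the expansion of $f$ contains only
negative powers of $z_1$. So the product has no term in $1/z_1$.
\end{proof}

\begin{definition}
A {\bf chamber function} is a locally constant function
$\eps:V_{reg}\to\Q$. We write $\deg\eps\leq d$ if $\eps$ is a polynomial
of degree at most $d$ in the functions $\sgn\alpha$, $\alpha\in\Delta$.
\end{definition}

Let $H$ be a hyperplane of the arrangement and $v\notin H$. The
one-sided limits
$$
\eps^\pm(y)=\lim_{s\to0^+}\eps(y\pm sv)
$$
are chamber functions on $H$. Their difference $\eps^+-\eps^-$ is the
{\bf jump} of $\eps$ across $H$. In a product of signs, passing to these
limits replaces the factors which vanish on $H$ by constants, and there
is no jump if there is no such factor. Thus, if $\deg\eps\leq d$, then
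\begin{equation}\label{lower}
\deg\eps^\pm\leq d,\qquad \deg(\eps^+-\eps^-)\leq d-1,
\end{equation}
a function of negative degree being zero. Taking successive jumps along
flats $V\supset Y_1\supset\cdots\supset Y_d$ of codimensions
$1,\ldots,d$, we obtain the {\bf $d$-fold jumps} of $\eps$. The next
lemma goes back to \cite{VG}.

\begin{lemma}\label{vg}
For $d\geq0$ the following are equivalent.

1) $\deg\eps\leq d$.

2) All $(d+1)$-fold jumps of $\eps$ vanish.

3) $\eps$ is a combination of products of signs of at most $d$ linearly
independent elements of $\Delta$.

In particular $\deg\eps\leq r$ for every $\eps$.
\end{lemma}
\begin{proof}
Clearly 3) implies 1), which implies 2) by (\ref{lower}). We deduce 3)
from 2) by induction on the dimension and on the number of hyperplanes,
without assuming that $\Delta$ spans $V^*$. If $d=0$ or $\Delta$ is
empty, then $\eps$ is constant. Otherwise let $H=\ker\alpha$ with
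$\alpha\in\Delta$. By induction, the jump across $H$, in the direction
of increasing $\alpha$, is a combination of products of signs of at most
$d-1$ forms independent on $H$. The same expression defines a function
$\eps'$ on $V_{reg}$. Then $\eps-\frac12(\sgn\alpha)\eps'$ satisfies 2)
and has no jump across $H$. So it is a chamber function for
$\Delta\setminus\{\alpha\}$, and the induction applies.
\end{proof}

\section{Decomposition formula}

We fix an ordered basis $\gamma=(\gamma_1,\ldots,\gamma_r)$ of $V^*$
contained in $M$. From now on, flats and induced arrangements refer to
$\Delta^+=\Delta\cup\gamma$. Most often we will take
$\gamma\subset\Delta$. The {\bf pivot} of a non-zero flat is the first
$\gamma_a$ which does not vanish identically on it.

\begin{definition}
A {\bf chain} $F$ attached to a basis $\sigma$ of $\Delta$ consists of
an ordering $(\alpha_1,\ldots,\alpha_r)$ of $\sigma$, a basis
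$(v_1,\ldots,v_r)$ of $V$, and signs $\eta_b$, subject to the following
conditions.

1) The span $Y_j$ of $v_{j+1},\ldots,v_r$ is a flat for $0\leq j\leq r$.

2) We have $\alpha_l(v_j)=0$ for $l>j$, and $\gamma_{a(j)}(v_j)=1$, where
$\gamma_{a(j)}$ is the pivot of $Y_{j-1}$.

3) There is one sign $\eta_b=\pm1$ for each {\bf block} $b$, that is,
for each non-empty fibre of the non-decreasing function $j\mapsto a(j)$.
\end{definition}

The matrix $(\alpha_l(v_j))$ is triangular and invertible. Hence
$\alpha_j,\ldots,\alpha_r$ restrict to a basis of $Y_{j-1}^*$, and
$\R v_j$ is the flat cut out in $Y_{j-1}$ by
$\alpha_{j+1},\ldots,\alpha_r$. In particular there are finitely many
chains. The index $j$ is the last one of its block if and only if
$Y_j=Y_{j-1}\cap\ker\gamma_{a(j)}$. Note that $\gamma_a(v_j)=0$ for
$a<a(j)$.

Let $c_1,\ldots,c_r$ be the coordinates in the basis $(v_j)$, and let
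$\pi_j$ be the projection on $Y_j$ along $v_1,\ldots,v_j$. For $j$ in a
block $b$, set
$$
m_j=\gamma_{a(j)}\circ\pi_{j-1}=\sum_{l\in b,\ l\geq j}c_l .
$$
Define a function $\chi_F=\prod_b\chi_b$ by
$$
\chi_b=\one[c_j>0\hbox{ for all }j\in b]
-\eta_b(-1)^{|b|}\,\one[c_j<0\hbox{ for all }j\in b].
$$
Put $d_b=|b|-1$ if $\eta_b=1$ and $d_b=|b|$ if $\eta_b=-1$, and let
$d(F)=\sum_b d_b$.

Given a chamber function $\eps=\eps_0$, we define chamber functions
$\eps_j$ on $Y_j$. Taking one-sided limits in the directions $\pm v_j$,
we set
$$
\eps_j=\begin{cases}
\eps_{j-1}^+-\eps_{j-1}^- & \hbox{if $j$ is not last in its block},\\
\frac12(\eps_{j-1}^++\eta_b\,\eps_{j-1}^-) & \hbox{if $j$ is last in the block $b$}.
\end{cases}
$$
Then $\eps_r$ is a rational number, and we put
$\langle\eps,F\rangle=\eps_r/\prod_j\alpha_j(v_j)$.

\begin{proposition}\label{dec}
For $x$ and $y$ outside a finite union of hyperplanes of $V$,
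$$
\eps(x)\,\phi_\sigma(y)=\sum_F\langle\eps,F\rangle\,
\frac{\chi_F(x)}{m_1(y)\cdots m_r(y)},
$$
the sum being over the chains attached to $\sigma$. Moreover
$\langle\eps,F\rangle=0$ if $d(F)>\deg\eps$.
\end{proposition}
\begin{proof}
The construction of $\eps_r$ takes a jump exactly $d(F)$ times, so the
last assertion follows from (\ref{lower}).

For the formula, consider a flat $Y$ with pivot $\beta$, a chamber
function $\eps$ on $Y$, and a subset $\rho$ of $\sigma$ which restricts
to a basis of $Y^*$. Writing $\beta$ in this basis, we obtain on $Y$
\begin{equation}\label{step1}
\phi_\rho=\sum_{\alpha}\frac{1}{\alpha(v)\,\beta}\,\phi_{\rho\setminus\{\alpha\}}.
\end{equation}
Here $\alpha$ runs over the elements of $\rho$ which occur in $\beta$,
and $v\in Y$ is the vector killed by $\rho\setminus\{\alpha\}$ with
$\beta(v)=1$.

Fix such an $\alpha$. For each hyperplane $H$ of the arrangement of $Y$
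which does not contain $v$, write $x=x_H+c_Hv$ with $x_H\in H$. One of
these hyperplanes is $H_0=Y\cap\ker\beta$; we put $x_0=x_{H_0}$. For
generic $x$, the segment from $x_0$ to $x$ meets the hyperplanes one at
a time. It meets $H\neq H_0$ if and only if $c_H$ and $\beta(x_H)$ have
the same sign. Set
$$
\psi(c,m)=\one[c>0,\ m>0]-\one[c<0,\ m<0].
$$
Adding the jumps of $\eps$ along the segment, we get
\begin{equation}\label{step2}
\begin{split}
\eps(x)={}&\tfrac12(\eps^++\eps^-)(x_0)
+\tfrac12\sgn\beta(x)\,(\eps^+-\eps^-)(x_0)\\
&+\sum_{H\neq H_0}\psi\bigl(c_H,\beta(x_H)\bigr)\,(\eps^+-\eps^-)(x_H).
\end{split}
\end{equation}
For every $H$, including $H_0$, the set $\rho\setminus\{\alpha\}$
restricts to a basis of $H^*$, and
$\phi_{\rho\setminus\{\alpha\}}(y)=\phi_{\rho\setminus\{\alpha\}}(y_H)$.
So after multiplying the $\alpha$-term of (\ref{step1}) by
(\ref{step2}), we may repeat the process on each $H$.

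Start with $Y=V$ and $\rho=\sigma$. The terms obtained after $r$ steps
are indexed by the chains: at step $j$ we choose $\alpha_j$, hence
$v_j$, then $H=Y_j$, and finally a sign if $H=H_0$. This step produces
the factor $1/\alpha_j(v_j)m_j(y)$. It also produces the factor
$\psi(c_j(x),m_{j+1}(x))$ if $j$ is not last in its block $b$, and
otherwise the factor $1$ or $\sgn c_j(x)$, according as $\eta_b=1$ or
$-1$. The product of these last factors over $b$ vanishes unless all the
$c_j(x)$, $j\in b$, have the same sign. It is $1$ if they are positive
and $(-1)^{|b|-1}\eta_b$ if they are negative. So it equals $\chi_b(x)$.
\end{proof}

The chains are controlled arithmetically by two positive integers $D$
and $E$. We choose them so that

-- $D\gamma_a\in\Z B$ for every $a$ and every basis $B\subset\Delta^+$;

-- $Ev\in N$ whenever $v$ spans a flat and $\gamma_a(v)=1$ for some $a$.

Let $e_\Delta$ be the smallest positive integer such that
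$e_\Delta M\subset\Z\sigma$ for all bases $\sigma$ of $\Delta$. It
divides the least common multiple of their determinants. If
$\gamma\subset\Delta$, we can take $D=E=e_\Delta$. This is clear for
$D$. For $E$, note that $v$ takes integral values on the basis formed by
$\gamma_a$ and $r-1$ elements of $\Delta$ vanishing on $v$.

\begin{lemma}\label{lattice}
The lattice $N_F=\bigoplus_j\Z\,v_j/D$ satisfies
$DE\,N_F\subset N\subset N_F$.
\end{lemma}
\begin{proof}
The first inclusion holds because $Ev_j\in N$. Let $n\in N$, and choose
$j-1$ elements of $\Delta^+$ which define $Y_{j-1}$. Together with
$\alpha_j,\ldots,\alpha_r$ they form a basis $B$. At the point
$\pi_{j-1}n$, the former vanish and the latter take the same values as
at $n$. So $B$ is integral at this point, and $Dm_j(n)\in\Z$ for all
$j$. Hence $Dc_j(n)\in\Z$ for all $j$.
\end{proof}

\section{Residue formula}

For a chamber function $\eps$ and $f\in R_\Delta$, we define the
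generalized function of $t\in V^*$
$$
Z(\eps,f)(t)=\sum_{n\in N_{reg}}\eps(n)f(n)\,e^{2i\pi\langle t,n\rangle}.
$$
For a polynomial $P$ we have
\begin{equation}\label{der}
Z(\eps,Pf)=P(\partial_t/2i\pi)\,Z(\eps,f),
\end{equation}
so it is enough to compute it for homogeneous $f\in G_\Delta$.

Define numbers $p_k(m)$ by the expansion
$1/(m-z)=\sum_{k\geq0}p_k(m)z^{k-1}$ at $z=0$. If $m\neq0$, then
$p_0(m)=0$ and $p_k(m)=m^{-k}$ for $k\geq1$. If $m=0$, then $p_0(m)=-1$
and the others vanish. Fix $\xi\in V$ outside the hyperplanes excluded
in Proposition \ref{dec} and outside all the hyperplanes $c_j=0$. We
write $\chi(n+0\xi)$ for the limit of $\chi(n+s\xi)$ as $s\to0^+$. For a
chain $F$ and $k\in\Z_{\geq0}^r$, put $|k|=\sum k_j$ and
$$
\Lambda_{F,k}(t)=\sum_{n\in N}\chi_F(n+0\xi)\,
e^{2i\pi\langle t,n\rangle}\prod_{j=1}^r p_{k_j}(m_j(n)).
$$

\begin{theorem}\label{main}
Let $\eps$ be a chamber function of degree $d$, and let $f\in G_\Delta$
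be homogeneous of degree $-w$. Then
$$
Z(\eps,f)(t)=\sum_{o\sigma\in OB}\ \sum_F\ \sum_{|k|=w}
\langle\eps,F\rangle\,
\Res^{o\sigma}\Bigl(f\prod_{j=1}^r m_j^{k_j-1}\Bigr)\,\Lambda_{F,k}(t),
$$
where $F$ runs over the chains attached to $\sigma$ with $d(F)\leq d$.
\end{theorem}

This is a finite sum with rational coefficients, and Proposition
\ref{eval} below gives $\Lambda_{F,k}$ in closed form. If $\eps=1$, then
by Proposition \ref{dec} the sum over $F$ and $k$ equals
$$
\Res^{o\sigma}\Bigl(f(z)\sum_{n\in N}
e^{2i\pi\langle t,n\rangle}\phi_\sigma(n-z)\Bigr).
$$
The inner series is $(2i\pi)^re^{2i\pi\langle t,z\rangle}$ times the
Eisenstein series of $\phi_\sigma$ defined in \cite{BV2}, taken at the
point $-2i\pi z$. Thus we recover Szenes formula in the form given
there, after the change of variable $z\mapsto2i\pi z$.

\medskip
\begin{proof}
We compare Fourier coefficients. By (c) and Lemma \ref{point}, the
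coefficient of $Z(\eps,f)$ at any $n\in N$, regular or not, is
$$
\sum_{o\sigma\in OB}\Res^{o\sigma}
\bigl(f(z)\,\eps(n+0\xi)\,\phi_\sigma(n-z)\bigr).
$$
Apply Proposition \ref{dec} with $x=n+s\xi$ for small $s>0$, and
$y=n-z$. Then use the expansion
$$
\prod_j\frac{1}{m_j(n-z)}=\sum_k\prod_j p_{k_j}(m_j(n))\,m_j(z)^{k_j-1}.
$$
By homogeneity, only the terms with $|k|=w$ have a residue.
\end{proof}

For $k\in\Z^h$ and $|x_j|<1$, we write the {\bf multiple polylogarithm}
of depth $h$ and weight $|k|$ in the form
$$
L_k(x)=\sum_{c_1,\ldots,c_h\geq1}\ \prod_{j=1}^h
\frac{x_j^{c_j}}{(c_j+\cdots+c_h)^{k_j}},\qquad L_\emptyset=1.
$$
In the notation of \cite{P}, this is
${\rm Li}_{k_h,\ldots,k_1}(x_h/x_{h-1},\ldots,x_2/x_1,x_1)$. We say that
$k$ is positive if all $k_j\geq1$. In this case $L_k(x)$ is the iterated
integral over $1>s_1>\cdots>s_{|k|}>0$ of the word
$$
\omega_0^{k_1-1}\omega_{x_1}\cdots\omega_0^{k_h-1}\omega_{x_h},
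\qquad\omega_0=\frac{ds}{s},\quad\omega_x=\frac{x\,ds}{1-xs}.
$$
So $L_k$ extends analytically to the domain where no $x_j$ lies in
$[1,\infty[$. The operator $\sum_{l\geq j}x_l\,\partial/\partial x_l$
lowers $k_j$ by one, so the same holds for all $k\in\Z^h$. Let
$\mu_\ell$ be the group of $\ell$-th roots of unity. If $k$ is positive,
$\zeta\in\mu_\ell^h$ and $(k_1,\zeta_1)\neq(1,1)$, the integral for
$L_k(\zeta)$ converges. We call $L_k(\zeta)$ a {\bf convergent value of
level} $\ell$.

\begin{lemma}\label{est}
Let $k\in\Z^h$ be positive.

1) If $|x_j|\leq1$ and $|1-x_j|\geq\delta$ for all $j$, with
$0<\delta\leq1$, then
$$
|L_k(x)|\leq C(1+|\log\delta|)^h,\qquad
|\partial L_k/\partial x_j|\leq C\delta^{-1}(1+|\log\delta|)^h,
$$
where $C$ depends only on $k$.

2) Let $\zeta\in\mu_\ell^h$. As the real number $\theta$ tends to $0$,
$$
L_k(\zeta e^{i\theta})=\sum_{l=0}^h A_l\,
\Bigl(-\log|\theta|+\frac{i\pi}{2}\sgn\theta\Bigr)^l+O(|\theta|^{1/2}),
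$$
where $A_l$ is a rational combination of convergent values of level
$\ell$, depth $h-l$ and weight $|k|-l$.
\end{lemma}
\begin{proof}
1) We have $|1-x_js|\geq\max(1-s,\delta/2)$. Integrate from the right of
the word. After $l$ letters $\omega_{x_j}$ have been used, the partial
integral up to $s$ is bounded by $Cs(1+|\log\delta|)^l$, by induction.
Differentiation replaces one $\omega_{x_j}$ by $ds/(1-x_js)^2$, which
costs a factor $2/\delta$.

2) The function $L_k(\zeta y)$ is the iterated integral from $0$ to $y$
of a word in $\omega_0$ and the $\omega_{\zeta_j}$, not ending with
$\omega_0$. By induction on the number of initial letters $\omega_1$,
this word is a polynomial in $\omega_1$ for the shuffle product, whose
coefficients are rational combinations of words which neither begin with
$\omega_1$ nor end with $\omega_0$. The shuffle product preserves the
number of occurrences of each letter. Hence
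$$
L_k(\zeta y)=\sum_l A_l(y)\,(-\log(1-y))^l,
$$
where $A_l(y)$ is a rational combination of functions
$L_{k'}(\zeta'y)$ of depth $h-l$ and weight $|k|-l$, with
$(k'_1,\zeta'_1)\neq(1,1)$. By 1), the derivative of such a function is
$O(|\log|1-y||^h)$ near $y=1$ in the closed unit disc. So
$A_l(e^{i\theta})=A_l(1)+O(|\theta|\,|\log|\theta||^h)$, and the
assertion follows.
\end{proof}

Let $k$ be positive. By 1) and dominated convergence in the radial
limit, the series $L_k$, viewed as a Fourier series on the torus
$|x_j|=1$, is an integrable function. It is given by the analytic
function $L_k(x)$ where all $x_j\neq1$. For $\eta=\pm1$ and $k\in\Z^h$,
put
$$
L_k^\eta(x)=L_k(x)-\eta(-1)^{|k|+h}L_k(x^{-1}).
$$
Let $M_F\subset M$ be the lattice dual to $N_F$. For a set $S$ of
indices we write $x_S=(x_j)_{j\in S}$, and similarly $k_S$.

\begin{proposition}\label{eval}
We have
$$
\Lambda_{F,k}(t)=\frac{D^{|k|}}{|M/M_F|}\sum_{u\in M/M_F}\prod_b\lambda_b(x_b),
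\qquad x_j=e^{2i\pi\langle t+u,v_j\rangle/D},
$$
where
$$
\lambda_b(x_b)=\sum_{c\in\Z^b}\chi_b(c+0\xi)\prod_{j\in b}p_{k_j}(m_j(c))\,x_j^{c_j}.
$$
The function $\lambda_b$ is the sum of $L^{\eta_b}_{k_b}(x_b)$, to be
omitted unless $k_b$ is positive, and of an integral combination of
functions $L_{k'}(x_S^{\pm1})$ with $S\subsetneq b$, $k'$ positive and
$|k'|=|k_b|$. If $b=\{j\}$ and $\eta_b=1$, then for $0<\theta<1$
$$
\lambda_b(e^{2i\pi\theta})=-\frac{(2i\pi)^{k_j}}{k_j!}B_{k_j}(\theta),
$$
where $B_{k_j}$ is the Bernoulli polynomial.
\end{proposition}
\begin{proof}
On $N_F$, the characteristic function of $N$ is the mean of the
characters $e^{2i\pi\langle u,n\rangle}$, $u\in M/M_F$. The sum over
$N_F$ is a product over the blocks, and $p_k(m/D)=D^kp_k(m)$. This gives
the first formula.

Split the sum $\lambda_b$ according to the set $S$ of those $j$ for
which $c_j\neq0$. Only the $c$ whose non-zero entries have a common sign
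contribute, and $\chi_b(c+0\xi)$ depends only on $S$ and on this sign.
The part $S=b$ gives $L^{\eta_b}_{k_b}$ if $k_b$ is positive, and $0$
otherwise. For a general $S$, we have $m_j=0$ if $j$ exceeds all
elements of $S$. Otherwise $m_j=m_l\neq0$, where $l$ is the first element
of $S$ with $l\geq j$. So the part $S$ vanishes unless $k_j=0$ for the
former indices and $k_j\geq1$ for the latter. In that case it is an
integral combination of $L_{k'}(x_S)$ and $L_{k'}(x_S^{-1})$, where $k'$
is obtained by adding the exponents of equal forms. The last formula is
the Fourier expansion of the Bernoulli polynomials.
\end{proof}

Suppose that $\gamma\subset\Delta$. A primitive vector $v$ of $N$ on the
line $\R v_j$ is an integral multiple of $v_j/D$, so $x_j=1$ implies
$\langle t,v\rangle\in\Z$. Thus no $x_j$ takes the value $1$ on an
alcove, and $Z(\eps,f)$ is analytic on each alcove.

\section{Depth}

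\begin{definition}
A function of $t$ has {\bf depth at most} $d$ if, on each alcove, it is
a finite sum of terms of the following kind: a polynomial in $t$ times a
product of functions $L_k$, with positive indices and with depths adding
up to at most $d$. The arguments must be of the form
$e^{2i\pi(\langle t,v\rangle+c)}$, with $v\in V$ and $c\in\R$, and must
omit the value $1$ on the alcove.
\end{definition}

\begin{theorem}\label{depth}
Let $d\geq0$. The functions $Z(\eps,f)$, $f\in G_\Delta$, all have depth
at most $d$ if and only if $\deg\eps\leq d$. More precisely, if
$\deg\eps=d\geq1$, there is a basis $\sigma$ of $\Delta$ such that
$Z(\eps,\phi_\sigma)$ does not have depth at most $d-1$.
\end{theorem}

For the converse part, and again in the next section, we approach a
point $t_0$ through the points
\begin{equation}\label{path}
t(\theta)=t_0+\frac{D}{2\pi}\sum_{a=1}^r\theta_a\gamma_a .
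\end{equation}
At these points the arguments in Proposition \ref{eval} are
\begin{equation}\label{args}
x_j=\zeta_j\exp\Bigl(i\theta_{a(j)}+i\sum_{a>a(j)}\gamma_a(v_j)\theta_a\Bigr),
\qquad\zeta_j=e^{2i\pi\langle t_0+u,v_j\rangle/D}.
\end{equation}

\begin{proof}
For the upper bound, Lemma \ref{vg} allows us to assume that
$\eps=\sgn\gamma_1\cdots\sgn\gamma_d$, where $\gamma_1,\ldots,\gamma_d$
are independent elements of $\Delta$. We complete them to a basis
$\gamma\subset\Delta$. Let $F$ be a chain with
$\langle\eps,F\rangle\neq0$. Each $\eps_j$ is a multiple of the product
of the signs of those $\gamma_l$, $l\leq d$, which do not vanish on $Y_j$.

If $a(j)\leq d$, then some $\gamma_l$ with $l\leq d$ vanishes on $Y_j$
but not on $Y_{j-1}$. Indeed, we take $l=a(j)$ if $j$ is last in its
block, and otherwise we use that $\eps_{j-1}$ has a non-zero jump across
$Y_j$. Hence there are at most $d$ indices with $a(j)\leq d$. If
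$a(j)>d$, then $\eps_{j-1}$ is constant and has no jump. So the blocks
formed by these indices are singletons with sign $1$. By Proposition
\ref{eval}, they contribute polynomials on each alcove, and the other
blocks contribute total depth at most $d$.

Now let $\deg\eps=d\geq1$. By Lemma \ref{vg} there is a non-zero
$d$-fold jump, which is a constant by (\ref{lower}). Choose a basis
$\gamma\subset\Delta$ such that $\gamma_1,\ldots,\gamma_j$ define the
$j$-th flat of this jump, for $j\leq d$. Order $\Delta$ starting with
$\gamma_1,\ldots,\gamma_r$, so that $\gamma\in OB$, and take
$f=\phi_\gamma$. In (\ref{path}), put $t_0=0$ and
$$
\theta_a=\kappa_as^{\nu_a},\qquad s\to0^+,
$$
with signs $\kappa_a$ and integers $0<\nu_1<\cdots<\nu_r$. For small $s$
this arc stays in one alcove.

By Lemma \ref{est} 1), replacing $x_j$ by $\zeta_je^{i\theta_{a(j)}}$
changes each $\lambda_b$ by $O(s|\log s|^r)$. By Lemma \ref{est} 2) and
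Theorem \ref{main}, it follows that on the arc
$$
Z(\eps,f)=Q(T,\kappa)+o(1),\qquad T_a=\log|\theta_a|=\nu_a\log s .
$$
Here $Q$ is a polynomial, of degree at most one in each $\kappa_a$,
which does not depend on the $\nu_a$. A block with pivot $\gamma_a$
contributes a factor which involves only $T_a$ and $\kappa_a$.

We compute the coefficient of
$T_1\cdots T_d\,\kappa_{d+1}\cdots\kappa_r$ in $Q$. A term which
contributes to it must have $r$ blocks, all singletons, and all
$k_j\geq1$. As $w=r$, we get $k=(1,\ldots,1)$, and then $o\sigma=\gamma$
by (a). The flat $Y_j$ is defined by $\gamma_1,\ldots,\gamma_j$. Since
$\alpha_j(v_j)\neq0$, we have $\alpha_j\in\{\gamma_j,\ldots,\gamma_r\}$
for all $j$. Hence $\alpha_j=\gamma_j$, and $(v_j)$ is the basis dual to
$\gamma$. The $j$-th factor is $L_1(x_j)-\eta_jL_1(x_j^{-1})$. Up to
$o(1)$, it is a constant if $\zeta_j\neq1$. If $\zeta_j=1$, it is $-2T_j$
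for $\eta_j=-1$ and $i\pi\kappa_j$ for $\eta_j=1$. So we must have $u=0$,
$\eta_j=-1$ for $j\leq d$, and $\eta_j=1$ for $j>d$. For this single
remaining term, $\langle\eps,F\rangle$ is $\pm2^{-d}$ times the chosen
jump. Thus the coefficient is not zero.

Therefore, for some choice of signs, $Q(T,\kappa)$ has degree at least
$d$ in $T$. Choose the $\nu_a$ so that its homogeneous part of highest
degree does not vanish at $(\nu_1,\ldots,\nu_r)$. Then $Z(\eps,f)$ is
not $O(|\log s|^{d-1})$ on the arc. On the other hand, consider a
function of depth at most $d-1$. Each of its arguments $x$ is analytic
in $s$ and not identically $1$, so $|1-x|$ is bounded below by a power
of $s$. By Lemma \ref{est} 1), the function is $O(|\log s|^{d-1})$.
\end{proof}

\section{Values at rational points}

Let $\CZ^d_w(\ell)$ be the $\Q$-span of the numbers
$(2i\pi)^lL_k(\zeta)$, where $L_k(\zeta)$ is a convergent value of level
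$\ell$ and depth at most $d$, with $l\geq0$ and $l+|k|=w$. Let
$\CA^d(\ell)$ be the span over $\Q(\mu_\ell)$ of all the
$\CZ^d_w(\ell)$. These spaces are stable under complex conjugation. By
the shuffle product, depths and weights add under multiplication.
Panzer's parity theorem (\cite{P}, Corollary 1.4) states that, for a
convergent value of depth $h\geq1$ and level $\ell$,
\begin{equation}\label{parity}
L_k^{+1}(\zeta)=L_k(\zeta)-(-1)^{|k|+h}L_k(\zeta^{-1})\in\CZ^{h-1}_{|k|}(\ell).
\end{equation}

\begin{theorem}\label{values}
Let $\eps$ be a chamber function of degree $d$, and let $f\in R_\Delta$
be such that $\sum_{n\in N_{reg}}|\eps(n)f(n)|<\infty$. Let
$t_0\in q^{-1}M$, with $q$ a positive integer, and put $\ell=qDE$. Then
$$
Z(\eps,f)(t_0)\in\CA^d(\ell).
$$
If $f\in G_\Delta$ is homogeneous of degree $-w$, then
$Z(\eps,f)(t_0)\in\CZ^d_w(\ell)$. In particular, both statements hold
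with $\ell=q\,e_\Delta^2$.
\end{theorem}

Convergence is required only on the chambers where $\eps\neq0$. The
individual terms of Theorem \ref{main} may be singular at $t_0$, and we
will take their constant terms one variable at a time. For this reason
we keep the same $\gamma$ throughout, instead of adapting it to each
monomial of $\eps$ as in the previous section.

Let $\CS^h$ be the space of functions of a small $\theta>0$ which are
polynomials in $\log\theta$ over the ring of convergent Laurent series
in $i\theta$, with all coefficients in $\CA^h(\ell)$. The {\bf constant
term} of such a function is the coefficient of
$(i\theta)^0(\log\theta)^0$. If the function has a limit at $0$, this
limit is the constant term. The space $\CS^h$ is stable under complex
conjugation, under $d/d(i\theta)$, and under multiplication by rational
functions of $e^{i\theta}$ over $\Q(\mu_\ell)$. Each of its elements has
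a primitive in $\CS^h$ with respect to $i\theta$.

\begin{lemma}\label{exp}
Let $h\geq1$, $k\in\Z^h$, $\zeta\in\mu_\ell^h$ and $y=e^{i\theta}$. Then
$$
L_k(\zeta y^{\pm1})\in\CS^h,\qquad L_k^{+1}(\zeta y)\in\CS^{h-1}.
$$
If $k$ is positive, no negative powers of $\theta$ occur, and the
constant terms lie in $\CZ^h_{|k|}(\ell)$ and $\CZ^{h-1}_{|k|}(\ell)$
respectively.
\end{lemma}
\begin{proof}
The function $L_k(\zeta^{-1}y^{-1})$ is the complex conjugate of
$L_k(\zeta y)$. We argue by induction on $h$.

First suppose that some $k_j\leq0$. We claim that
$L_k(\zeta y)\in\CS^{h-1}$, which gives both assertions. If $j=1$, this
follows from
$$
L_k(\zeta y)=(y\partial_y)^{-k_1}\Bigl(\frac{\zeta_1y}{1-\zeta_1y}\,
L_{k_2,\ldots,k_h}(\zeta_2y,\ldots,\zeta_hy)\Bigr).
$$
If $j>1$, write the series, for $|y|<1$, as a sum over
$m_1>\cdots>m_h>m_{h+1}=0$. The variable $m_j$ occurs in the factor
$(\zeta_j/\zeta_{j-1})^{m_j}m_j^{-k_j}$. The sum of this factor over
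$m_{j+1}<m_j<m_{j-1}$ is $U(m_{j-1})-U(m_{j+1}+1)$, where $U(m)$ is
$(\zeta_j/\zeta_{j-1})^m$ times a polynomial over $\Q(\mu_\ell)$. So
$L_k(\zeta y)$ is a combination over $\Q(\mu_\ell)$ of functions of the
same kind and of depth $h-1$.

Now let $k$ be positive. Applied to $L_k(\zeta y)$ or
$L_k^{+1}(\zeta y)$, the operator $d/d(i\theta)$ lowers $k_1$ by one. By
induction on $k_1$, starting from $k_1=0$, these two functions lie in
$\CS^h$ and $\CS^{h-1}$ up to additive constants. By Lemma \ref{est} 2),
they involve no negative powers of $\theta$, and the constant term of
the first is
$$
A=\sum_lA_l\,(i\pi/2)^l\in\CZ^h_{|k|}(\ell).
$$
That of the second is $A-(-1)^{|k|+h}\overline A$. In this difference,
the terms with $l\geq1$ have depth at most $h-1$, and so has the term
with $l=0$ by (\ref{parity}).
\end{proof}

We can now prove Theorem \ref{values}.

\medskip
\begin{proof}
For a block $b$ of a chain, let $\CB_b$ be the $\Q$-span of the
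functions $L_k^{\eta_b}(x_b)$ and $L_k(x_S^{\pm1})$, $S\subsetneq b$,
with arbitrary integral indices. This space contains $\lambda_b$ and is
stable under the operators $x_j\,\partial/\partial x_j$. By Lemma
\ref{exp}, an element of $\CB_b$ evaluated at $x_j=\zeta_je^{i\theta}$,
with $\zeta_j\in\mu_\ell$, belongs to $\CS^{d_b}$.

Write $f=Pg$ with $g\in G_\Delta$ homogeneous. By (\ref{der}), Theorem
\ref{main} and Proposition \ref{eval}, the function $Z(\eps,f)$ is a
rational combination of products $\prod_b\varphi_b(x_b)$, with
$\varphi_b\in\CB_b$ and $\sum_bd_b\leq d$. Since $Z(\eps,f)$ is
continuous, this equality holds at every point where all the arguments
differ from $1$. We use it at the points (\ref{path}), with
$0<\theta_1<\delta$ and $0<\theta_{a+1}<\delta\theta_a$ for a small fixed
$\delta$. The arguments are given by (\ref{args}), and
$\zeta_j\in\mu_\ell$ by Lemma \ref{lattice}.

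We claim that, for $a=r,r-1,\ldots,0$, the value of $Z(\eps,f)$ at
$t(\theta_1,\ldots,\theta_a,0,\ldots,0)$ is a finite sum of terms
$$
C\prod_b\varphi_b(x_b),\qquad
\varphi_b\in\CB_b,\quad C\in\CA^{d'}(\ell),\quad d'+\sum_bd_b\leq d,
$$
where $b$ runs over those blocks of some chain whose pivot is among
$\gamma_1,\ldots,\gamma_a$. We have just seen this for $a=r$. To pass
from $a$ to $a-1$, fix $\theta_1,\ldots,\theta_{a-1}$ and let $\theta_a$
tend to $0$. The factor with pivot $\gamma_a$, if there is one, is
evaluated at $x_j=\zeta_je^{i\theta_a}$, so it lies in $\CS^{d_b}$. The
other factors are analytic at $\theta_a=0$, because their arguments stay
away from $1$. By (\ref{args}), their Taylor coefficients in $i\theta_a$
are elements of $\CB_b$, evaluated at $\theta_a=0$. So the constant term
of each product has the required form. By continuity, the sum of these
constant terms is the value of $Z(\eps,f)$ at $\theta_a=0$. This proves
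the claim, and the case $a=0$ is the first assertion.

If $f\in G_\Delta$ is homogeneous of degree $-w$, we start with
$\varphi_b=\lambda_b$. All indices are positive, so no negative powers
of $\theta_a$ occur and no derivatives are taken. Hence
$Z(\eps,f)(t_0)$ is a rational combination of products of constant terms
of the functions $\lambda_b(\zeta_be^{i\theta})$. These lie in
$\CZ^{d_b}_{|k_b|}(\ell)$, by Proposition \ref{eval} and Lemma
\ref{exp}, and $\sum_b|k_b|=w$.
\end{proof}

For $\ell\leq2$ the convergent values are real. Taking real parts, we
see that a real element of $\CA^d(\ell)$ involves only even powers of
$\pi$. As $\pi^2=6\zeta(2)$, it is a rational combination of multiple
zeta values if $\ell=1$, and of alternating multiple zeta values if
$\ell=2$. For $\ell\geq3$, the number $2i\pi$ is a rational multiple of
$L_1(\zeta)-L_1(\zeta^{-1})$ with $\zeta=e^{2i\pi/\ell}$. So in all cases
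the powers of $\pi$ can be absorbed, if one disregards the depth.

\section{Conical sums and Witten series}

We first consider a single chamber.

\begin{corollary}\label{chamber}
Let $C$ be a chamber, and let $f\in R_\Delta$ be homogeneous of degree
$-w$ and absolutely summable on $C\cap N$. Then $\sum_{n\in C\cap N}f(n)$
lies in $\CA^r(DE)$, and in $\CA^{r-1}(DE)$ if $w+r$ is odd. If
$f\in G_\Delta$, the letter $\CA$ may be replaced by $\CZ_w$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{values} to $\eps=\one_C$, which has degree at most
$r$. In the function $\eps'(x)=\eps(x)-(-1)^r\eps(-x)$ the monomials of
degree $r$ cancel, so $\deg\eps'\leq r-1$. If $w+r$ is odd, then
$Z(\eps',f)(0)=2\sum_{n\in C\cap N}f(n)$.
\end{proof}

\begin{corollary}
Let $A$ be a matrix of non-negative integers, without zero rows, such
that $\zeta(A)$ converges. Then $\zeta(A)$ is a combination over
$\Q(\mu_{\ell_A^2})$ of convergent values of level $\ell_A^2$. If $A$ is
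totally unimodular, then $\zeta(A)$ is a rational combination of
multiple zeta values.
\end{corollary}
\begin{proof}
Let $N=\Z^r$, and let $\Delta$ consist of the coordinates and the rows
of $A$, keeping one form in each class of proportional ones. The
positive orthant is a chamber. The determinant of a basis of $\Delta$
is, up to sign, $1$ or a minor of $A$. So $e_\Delta$ divides $\ell_A$,
and Corollary \ref{chamber} applies.
\end{proof}

Finally, let $\mathfrak g$ be a simple Lie algebra of rank $r$. Let $N$
be its weight lattice, $\Delta$ its set of positive coroots, and $C$ the
open dominant chamber. For positive integers $k_\alpha$ with sum $w$, we
consider the series
$$
\zeta_{\mathfrak g}=\sum_{n\in C\cap N}\ \prod_{\alpha\in\Delta}\frac{1}{\alpha(n)^{k_\alpha}},
$$
which we assume to be convergent. If all the $k_\alpha$ are equal to
$k$, it is a rational multiple of Witten's sum $\sum(\dim\rho)^{-k}$
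over the irreducible representations $\rho$ of $\mathfrak g$. The first
assertion below was obtained for $\mathfrak{sl}_4$ in \cite{ZZ} and for
$\mathfrak{so}_5$ in \cite{Zh}.

\begin{corollary}
Put $\ell=1$ in type $A$, $\ell=2$ in types $B$, $C$, $D$, and
$\ell=e_\Delta^2$ in the exceptional types. Then
$\zeta_{\mathfrak g}\in\CZ^r_w(\ell)$. If all the $k_\alpha$ are equal to
the same odd integer, then $\zeta_{\mathfrak g}\in\CZ^d_w(\ell)$, where
$d$ is the largest number of pairwise orthogonal roots. For
$\mathfrak{sl}_n$ this number is $\lfloor n/2\rfloor$.
\end{corollary}
\begin{proof}
We check that $\gamma$, $D$ and $E$ can be chosen with $DE=\ell$. In
type $A$, every basis of $\Delta$ generates $M$, so $e_\Delta=1$. In type
$C$, we have $N=\Z^r$ and $\Delta=\{z_a,\ z_a\pm z_{a'}\}$; we take
$\gamma_a=z_a$. In types $B$ and $D$, we have
$N=\Z^r\cup(\frac12+\Z)^r$; we take $\gamma_a=2z_a$, so that
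$\Delta^+=\{2z_a,\ z_a\pm z_{a'}\}$.

In these three types, a basis $B\subset\Delta^+$ defines a signed graph
on $\{1,\ldots,r\}$. Each connected component of this graph contains one
of the forms $\gamma_a$, or a cycle whose edges add up, with suitable
signs, to some $2z_a$. Moving along the edges, we get $2z_a\in\Z B$ for
all $a$. Moreover, every one-dimensional flat is spanned by a vector
with entries in $\{0,\pm1\}$. So we can take $(D,E)=(2,1)$ in type $C$,
and $(D,E)=(1,2)$ in types $B$ and $D$. The first assertion follows from
Corollary \ref{chamber}.

Now let $k$ be odd, $f=\prod_\alpha\alpha^{-k}$ and
$\eps=\prod_\alpha\sgn\alpha$. The function $\eps f=|f|$ is invariant
under the Weyl group $W$, so $Z(\eps,f)(0)=|W|\,\zeta_{\mathfrak g}$. By
Theorem \ref{values}, it remains to show that $\deg\eps\leq d$. The
reflection in $\ker\alpha$ permutes the other coroots up to sign. Two
coroots which it exchanges agree up to sign on $\ker\alpha$, so the
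product of their signs is constant there. Hence the jump of $\eps$
across $\ker\alpha$ is a constant times the product of the signs of the
positive coroots orthogonal to $\alpha$. These belong to a root system
in $\ker\alpha$, and the argument can be repeated. So a non-zero
$j$-fold jump produces $j$ pairwise orthogonal coroots, and
$\deg\eps\leq d$ by Lemma \ref{vg}.
\end{proof}

\end{document}
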